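# Rational reductions of the 2D-Toda hierarchy of arbitrary type and their weakly nonlocal bihamiltonian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all positive integers $a,b$ we construct a bihamiltonian structure of the rational reduction of the 2D-Toda hierarchy (RR2T) of type $(a,b)$, to all orders in the dispersion. One operator is local. The other has exactly $b-1$ nonlocal terms, given by the fractional negative flows. A change of variables yields a second such pair with $a-1$ nonlocal terms. We find the characteristic roots of the full symbol of the pencil and deduce that all its central invariants equal $\frac1{24}$. Finally, among structures with a nondegenerate rational leading metric, we prove that $\min(a,b)-1$ is the least possible number of nonlocal terms.

## 1. Introduction

The two-dimensional Toda lattice
$$\partial_t\partial_{\bar t}\,\phi_k=e^{\phi_{k+1}-\phi_k}-e^{\phi_k-\phi_{k-1}}$$
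is the first equation of the 2D-Toda hierarchy [21], whose reductions include many integrable lattices. Brini, Carlet, Romano and Rossi [1] introduced its *rational reductions*. The RR2T of type $(a,b)$ has the Lax operator
$$L=B^{-1}A,\qquad A=\Lambda^a+\sum_{i=0}^{a-1}A_i\Lambda^i,\qquad B=1+\sum_{j=1}^{b}B_j\Lambda^{-j},\tag{1.1}$$
where $\Lambda=e^{\varepsilon\partial_x}$. They showed that one Hamiltonian structure of the 2D-Toda hierarchy restricts to every RR2T, and related the dispersionless limit to equivariant quantum cohomology.

To our knowledge, a second Hamiltonian structure with full dispersion has been constructed only when $\min(a,b)=1$. Type $(1,1)$ is the Ablowitz–Ladik hierarchy, which is tri-Hamiltonian [13]. Qu and Zhao [18] found local bihamiltonian structures for the types $(2,1)$ and $(1,2)$, computed their central invariants, and asked about the types $(a,1)$, $(1,a)$ and $(a,a)$. They later constructed the pencil of type $(a,1)$ [19], and Liu, Qu and Wu [14] proved that its central invariants are $\frac1{24}$.

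At the dispersionless level, Carlet, Lorenzoni and Raimondo [3] attached nonlocal Hamiltonian operators to general reductions of the 2D-Toda hierarchy, following the work [12] on the Benney system. Their nonlocal terms are given by contour integrals.

Here we treat all types $(a,b)$, including the symmetric ones, with full dispersion. We prove three results.

1. The RR2T has a bihamiltonian structure $(\mathcal P_1,\mathcal P_2)$ in which $\mathcal P_2$ is local and $\mathcal P_1$ has exactly $b-1$ explicit nonlocal terms (Theorem 2.2). There is also such a pair with $a-1$ nonlocal terms (Proposition 2.8).
2. All central invariants of $(\mathcal P_1,\mathcal P_2)$ equal $\frac1{24}$ (Theorem 2.9).
3. Among structures with a nondegenerate rational leading metric, the number $\min(a,b)-1$ cannot be lowered (Theorem 3.1).

The construction embeds the RR2T in a larger space of rational operators that carries a local pencil, and then applies Dirac reduction. The idea of obtaining nonlocal terms by Dirac reduction is due to Ferapontov [11], and the class of weakly nonlocal operators to Maltsev and Novikov [16]. We use the reduction theorem of De Sole, Kac and Valeri [7].

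Sect. 2 contains the construction, the relation between the types $(a,b)$ and $(b,a)$, and the central invariants. Sect. 3 proves the lower bound. Sect. 4 lists some remaining questions.

## 2. The RR2T and its bihamiltonian structures

### 2.1. The definition of the RR2T of type $(a,b)$

Put $n=a+b$ and $u=(A_0,\dots,A_{a-1},B_1,\dots,B_b)$. Let $\mathcal M\subset\mathbb C^n$ be the set where $A_0B_b\neq0$ and the polynomials $A(p)$, $p^bB(p)$ are coprime. Let $\mathcal A$ be the algebra of power series in $\varepsilon$ whose coefficients are differential polynomials, holomorphic in $u$ near a given point of $\mathcal M$. We use the grading $\deg\partial_x=1$, $\deg\varepsilon=-1$.

An operator is *local* if it is a differential operator at each order in $\varepsilon$. For example, $\frac{\Lambda^k-1}{\Lambda^a-1}$ is local.

Write $f^{[k]}=\Lambda^k(f)$. For $X=\sum X_k\Lambda^k$, subscripts such as $X_{>0}$ denote truncations, and
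$$X_+=X_{\ge0},\quad X_-=X_{<0},\quad \operatorname{Res}X=X_0,\quad \langle X,X'\rangle=\int\operatorname{Res}(XX')\,dx .$$
The pairing is symmetric and invariant. The fraction $B^{-1}A$ has two expansions,
$$L=\Lambda^a+\sum_{k<a}v_k\Lambda^k,\qquad \bar L=\sum_{k\ge b}\varphi_k\Lambda^k,\qquad \varphi_b=(A_0/B_b)^{[b]} .$$
Put $M=\bar L^{-1}$. The roots $L^{1/a}=\Lambda+\cdots$ and $M^{1/b}=\mu\Lambda^{-1}+\cdots$ have coefficients in $\mathcal A$ [2]. We fix a branch of $\mu$.

**Definition 2.1** ([1]). The RR2T of type $(a,b)$ is the family of flows
$$\varepsilon\frac{\partial L}{\partial t_s}=[(L^s)_+,L],\quad s\in\tfrac1a\mathbb Z_{>0};\qquad \varepsilon\frac{\partial L}{\partial\bar t_s}=[(M^s)_-,L],\quad s\in\tfrac1b\mathbb Z_{>0}.\tag{2.1}$$

For these values of $s$ set
$$H_s=\frac1s\int\operatorname{Res}L^s\,dx,\qquad \bar H_s=\frac1s\int\operatorname{Res}M^s\,dx .$$
Set also $\bar H_0=\int\log(B_b/A_0)\,dx$, and $\bar H_s=0$ for $-1<s<0$. A variation $\delta\bar L$ contains only powers $\Lambda^k$ with $k\geq b$. Hence in all cases
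$$\delta H_s=\langle L^{s-1},\delta L\rangle,\qquad \delta\bar H_s=-\langle (M^{s+1})_-,\delta\bar L\rangle .\tag{2.2}$$

The dispersionless limit is described by $\lambda(p)=A(p)/B(p)$. For generic $u$ this function has $n$ simple critical points $p_1,\dots,p_n\in\mathbb C^*$. To see this, give the zeros of $A$, and then those of $B$, rapidly increasing absolute values. Then $p\lambda'/\lambda$ has one simple zero at each of the $n$ scales.

Tangent vectors $\delta\lambda$ are the functions $p^bN(p)/(p^bB(p))^2$ with $N$ a polynomial of degree less than $n$. So the critical values $\lambda^i=\lambda(p_i)$ are local coordinates, and $\partial_i=\partial/\partial\lambda^i$ acts by
$$\partial_i\lambda(p)=\frac{p\,\lambda'(p)}{p_i\lambda''(p_i)(p-p_i)} .\tag{2.3}$$
Indeed, the right-hand side is a tangent vector with value $\delta_{ij}$ at $p_j$.

At $\varepsilon=0$, a flow $\varepsilon L_t=[G,L]$ becomes
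$$\partial_t\lambda^i=p_iG'(p_i)\,\partial_x\lambda^i .\tag{2.4}$$
In particular, the flow $t_{1/a}$ has characteristic speeds $p_i$.

### 2.2. Bihamiltonian formalism of the RR2T of type $(a,b)$

A *weakly nonlocal operator* is a matrix operator of degree one of the form
$$\mathcal P=\mathcal P^{\rm loc}+\sum_{i,j=1}^rc_{ij}\,S_i\,\partial_x^{-1}S_j^{\mathrm T}.\tag{2.5}$$
Here $\mathcal P^{\rm loc}$ is local, $(c_{ij})$ is constant and symmetric, and the columns $S_i\in\mathcal A^n$ have degree one. The least possible $r$ is the *length* of $\mathcal P$. By the Wronskian criterion, $\mathcal P$ determines the tensor $\sum c_{ij}S_i\otimes S_j$, and the length is its rank. Miura-type transformations preserve the form (2.5) and the length.

We call $\mathcal P$ *Hamiltonian* if it is skew-adjoint and satisfies the Jacobi identity, in the sense of nonlocal Poisson vertex algebras [6], modulo every power of $\varepsilon$. With $r$ minimal, the equation $u_t=\mathcal P\zeta$ means that there are $\chi_j\in\mathcal A$ with
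$$\partial_x\chi_j=S_j^{\mathrm T}\zeta,\qquad u_t=\mathcal P^{\rm loc}\zeta+\sum c_{ij}S_i\chi_j .\tag{2.6}$$

By Lemma 2.4 below, a tangent vector is determined by $\delta L$, and every covector has the form $\langle X,\delta L\rangle$ for a Laurent polynomial $X$ in $\Lambda$. Given $X$, put $v_a=1$ and
$$\sigma=\sum_{k\le a}\frac{\Lambda^k-1}{\Lambda^a-1}\big(X_{-k}v_k^{[-k]}\big),\qquad U_X=(LX)_+-\sigma^{[a]},\qquad V_X=(XL)_+-\sigma .$$
Since $(\Lambda^a-1)\sigma=\operatorname{Res}[L,X]$, we have
$$U_X-V_X=[L,X]_{>0}.\tag{2.7}$$
Define two maps from covectors to tangent vectors by
$$\varepsilon\mathcal P_1:\ X\mapsto\delta L=[X_+-Y,L]+[L,X]_{>0},\tag{2.8}$$
$$\varepsilon\mathcal P_2:\ X\mapsto\delta L=U_XL-LV_X .\tag{2.9}$$
Here $Y=\sum_{l=1}^{b-1}\Lambda^{-l}y_l$ solves the linear system
$$[Y,\bar L]_k=[L,X]_k,\qquad 1\le k\le b-1.\tag{2.10}$$
We shall see that the matrix of this system is invertible as a pseudodifferential operator.

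**Theorem 2.2.** *For all $a,b\ge1$, formulae (2.8)–(2.10) define compatible Hamiltonian operators on $\mathcal M$. The operator $\mathcal P_2$ is local. The operator $\mathcal P_1$ has length $b-1$ and the form*
$$\mathcal P_1=\mathcal P_1^{\rm loc}+\frac1b\sum_{j=1}^{b-1}\frac{\partial u}{\partial\bar t_{j/b}}\;\partial_x^{-1}\Big(\frac{\partial u}{\partial\bar t_{1-j/b}}\Big)^{\mathrm T}.\tag{2.11}$$
*All flows (2.1) are bihamiltonian:*
$$\frac{\partial u}{\partial t_s}=\mathcal P_1\frac{\delta H_{s+1}}{\delta u}=\mathcal P_2\frac{\delta H_s}{\delta u},\qquad \frac{\partial u}{\partial\bar t_s}=\mathcal P_1\frac{\delta\bar H_{s-1}}{\delta u}=\mathcal P_2\frac{\delta\bar H_s}{\delta u}.\tag{2.12}$$

For $s<1$, the first representation of the flow $\bar t_s$ has zero Hamiltonian and comes from constant $\chi_j$ in (2.6). For $b=1$ the sum in (2.11) is empty, and we recover the existence results of [18, 19].

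**Example 2.3.** Let $b=2$, which includes the symmetric type $(2,2)$. Then $\mu\mu^{[-1]}=B_2/A_0$. Put $\tilde\mu=\mu A_0/A_0^{[-1]}$ and $A_a=1$. The nonlocal part of $\mathcal P_1$ is $\frac12\,\dot u\,\partial_x^{-1}\dot u^{\mathrm T}$, where
$$\varepsilon\dot A_i=\tilde\mu A_{i+1}^{[-1]}-A_{i+1}\mu^{[i+1]},\qquad \varepsilon\dot B_1=\tilde\mu-\mu,\qquad \varepsilon\dot B_2=\tilde\mu B_1^{[-1]}-B_1\mu^{[-1]}.$$

The proof of Theorem 2.2 occupies the next two subsections.

### 2.3. A local pencil on a larger space

Let $\mathcal K$ be the space of all series $L=\Lambda^a+\sum_{k<a}v_k\Lambda^k$. The maps
$$X\mapsto[X_+,L]+[L,X]_{>0},\qquad X\mapsto U_XL-LV_X\tag{2.13}$$
are compatible local Hamiltonian operators on $\mathcal K$. This is the $R$-matrix pencil of [2]; see also [14, Sect. 4.1]. It is stated there for operators truncated at an arbitrary negative power of $\Lambda$. That suffices, because each Jacobi identity involves finitely many $v_k$. Terms $X_k\Lambda^k$ with $k\le-a$ do not contribute to (2.13).

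Let $\mathcal N\supset\mathcal M$ be the space of pairs $(A,B)$ near $\mathcal M$, with $B$ as in (1.1) and
$$A=\Lambda^a+\sum_{i=1-b}^{a-1}A_i\Lambda^i .$$
On $\mathcal N$ the second expansion of $B^{-1}A$ is $\bar L=\sum_{k\ge1}\varphi_k\Lambda^k$. The relation $A=B\bar L$ shows that $A_{k-b}$ equals $B_b\varphi_k^{[-b]}$ plus terms linear in the shifts of $\varphi_1,\dots,\varphi_{k-1}$. Hence $(u,\varphi_1,\dots,\varphi_{b-1})$ are coordinates on $\mathcal N$, and
$$\mathcal M=\{\varphi_1=\dots=\varphi_{b-1}=0\}.\tag{2.14}$$

**Lemma 2.4.** *The map $(A,B)\mapsto L$ embeds $\mathcal N$ in $\mathcal K$ as a graph over the coordinates $v_{a-1},\dots,v_{1-2b}$.*

*Proof.* The equations $(BL)_{-k}=0$ for $b\le k\le 2b-1$ form a linear system for $B_1,\dots,B_b$. Suppose that its matrix is singular at $\varepsilon=0$. Then there are $\tilde B=\sum_{j=1}^b\tilde B_jp^{-j}\ne0$ and a Laurent polynomial $\tilde A$ with powers $\ge1-b$ such that $\tilde B\lambda=\tilde A+O(p^{-2b})$ at infinity.

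The Laurent polynomial $\tilde BA-B\tilde A$ is then $O(p^{-2b})$ and has only powers $\ge1-2b$, so it vanishes. By coprimality, $p^bB$ divides $p^b\tilde B$. This is impossible, since the latter has degree less than $b$.

Thus $B$, and then $A=(BL)_{\ge1-b}$, are recovered from the listed coordinates. $\square$

**Lemma 2.5.** *Let $U,V,W$ be Laurent polynomials in $\Lambda$. Suppose that $UL-LV+W$ has only powers $\le a-1$, and that $U\bar L-\bar LV+W$ has only powers $\ge1$. Then $\mathcal N$ has a tangent vector with*
$$\delta L=UL-LV+W,\qquad\delta\bar L=U\bar L-\bar LV+W .$$

*Proof.* Both extreme coefficients of $B$ are invertible. So we can divide, $BU=U'B+\Theta$, with $\Theta$ containing only $\Lambda^{-1},\dots,\Lambda^{-b}$. Put $\delta B=-\Theta$ and $\delta A=U'A-AV+BW$. Then
$$\delta A-\delta B\,L=B(UL-LV+W),$$
and the same identity holds with $\bar L$ in place of $L$. The first identity shows that $\delta A$ has only powers $\le a-1$. The second shows that it has only powers $\ge1-b$. Finally, $\delta(B^{-1}A)=B^{-1}(\delta A-\delta B\,B^{-1}A)$ in either expansion. $\square$

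A finite sum $Y=\sum_{l\ge1}\Lambda^{-l}y_l$ defines a covector on $\mathcal N$ by
$$\omega_Y=\langle Y,\delta\bar L\rangle=\int\sum y_l\,\delta\varphi_l\,dx .$$

**Lemma 2.6.** *The maps (2.13) restrict to compatible local Hamiltonian operators $\varepsilon\mathcal Q_1,\varepsilon\mathcal Q_2$ on $\mathcal N$. Along $\mathcal M$, the image of $\mathcal Q_2$ is tangent to $\mathcal M$. The vector $\varepsilon\mathcal Q_1\omega_Y$ is given by*
$$\delta L=[L,Y]-[\bar L,Y]_{\le0},\qquad\delta\bar L=[\bar L,Y]_{>0}.\tag{2.15}$$

*Proof.* The operators $X_+,U_X,V_X$ have no negative powers. So Lemma 2.5 applies to both maps (2.13) and gives, respectively,
$$\delta\bar L=[X_+,\bar L]+[L,X]_{>0},\qquad\delta\bar L=U_X\bar L-\bar LV_X .\tag{2.16}$$
Thus $\mathcal N$ is a Poisson submanifold of $\mathcal K$ for both structures. On $\mathcal M$ the second expression has only powers $\ge b$, so it preserves (2.14).

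For the first expression in (2.16), invariance of the pairing gives
$$\langle Y,\delta\bar L\rangle=\big\langle X,\ [\bar L,Y]_{\le0}-[L,Y]\big\rangle .$$
Skew-symmetry of $\mathcal Q_1$ yields the formula for $\delta L$ in (2.15). The formula for $\delta\bar L$ follows from Lemma 2.5 with $U=V=-Y$ and $W=-[\bar L,Y]_{\le0}$. $\square$

### 2.4. Dirac reduction to the RR2T

In the coordinates $(u,\varphi_1,\dots,\varphi_{b-1})$ write
$$\mathcal Q_1=\begin{pmatrix}\mathcal D&\mathcal T\\-\mathcal T^\dagger&\mathcal C\end{pmatrix}.$$
By (2.15), for $1\le k,l\le b-1$,
$$\mathcal C_{kl}=\varepsilon^{-1}\big(\varphi_{k+l}\Lambda^k-\Lambda^{-l}\varphi_{k+l}\big)=(k+l)\varphi_{k+l}\,\partial_x+l\,(\varphi_{k+l})_x+O(\varepsilon).\tag{2.17}$$
On $\mathcal M$ the matrix $((k+l)\varphi_{k+l})$ vanishes above the antidiagonal and equals $b\varphi_b\neq0$ on it. Therefore $\mathcal C$ is invertible as a pseudodifferential operator, modulo every power of $\varepsilon$.

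The form of the inverse is controlled by the kernel of $\mathcal C$. On $\mathcal M$, define a matrix $K$ by
$$Y_j:=(M^{j/b})_-=\sum_l\Lambda^{-l}K_{lj},\qquad 1\le j\le b-1 .$$
It is triangular with invertible diagonal entries.

**Lemma 2.7.** *On $\mathcal M$ one has $K^{\mathrm T}\mathcal CK=\partial_x\circ F$, where $F$ is a local operator with a local inverse. Applied to the identity matrix, $F$ gives the constant matrix $\gamma=(b\,\delta_{i+j,b})$.*

*Proof.* The operator $[\bar L,Y_j]=-[\bar L,(M^{j/b})_+]$ has only powers $\ge b$. So $\mathcal C$ annihilates the columns of $K$, and $K^{\mathrm T}\mathcal CK=E\circ\partial_x$ with $E$ local. Skew-adjointness turns this into $\partial_x\circ F$ with $F=E^\dagger$.

The matrix $\gamma=F(1)$ has degree zero and satisfies $\partial_x\gamma=0$. It is therefore a numerical matrix, and $F=\gamma+O(\varepsilon)$. From (2.17),
$$\gamma_{ij}=\operatorname*{Res}_{p=0}Y_i(p)Y_j(p)\,d\lambda(p).$$
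Near $p=0$ we have $Y_j=\lambda^{-j/b}+O(1)$ and $\lambda'=O(p^{b-1})$. Since $i,j\le b-1$, it follows that
$$\gamma_{ij}=\operatorname*{Res}_{p=0}\lambda^{-(i+j)/b}d\lambda=b\,\delta_{i+j,b}.$$
Thus $\gamma$ is invertible, and a geometric series gives a local inverse of $F$. $\square$

*Proof of Theorem 2.2.* We use the following result [7, Theorem 2.2]. If a Hamiltonian operator is written in block form as above, and its constraint block $\mathcal C$ is an invertible pseudodifferential operator, then $\mathcal D+\mathcal T\mathcal C^{-1}\mathcal T^\dagger$ is Hamiltonian on the constraint locus.

Apply this to $\mathcal Q_1+c\,\mathcal Q_2$ for $c\in\mathbb C$, modulo each power of $\varepsilon$. By Lemma 2.6, all blocks of $\mathcal Q_2$ except the upper left one vanish on $\mathcal M$. So the constraint block is invertible near $\mathcal M$, and the reduced operator is $\mathcal P_1+c\,\mathcal P_2$, where
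$$\mathcal P_1=(\mathcal D+\mathcal T\mathcal C^{-1}\mathcal T^\dagger)|_{\mathcal M},\qquad\mathcal P_2=\mathcal Q_2|_{\mathcal M}.$$
This proves that the two operators are Hamiltonian and compatible, and that $\mathcal P_2$ is local.

The operator $\mathcal P_1$ acts by adding to a covector $X$ the combination $\omega_Y$ of the constraints that makes its $\mathcal Q_1$-image tangent to $\mathcal M$. For such $Y$ we have $[\bar L,Y]_{\le0}=0$ on $\mathcal M$. So (2.15) and (2.16) give exactly (2.8) and (2.10).

Next we compute the nonlocal part. Let $S$ be the matrix obtained by applying $\mathcal T$ to the columns of $K$. By (2.15), its $j$-th column is $-\partial u/\partial\bar t_{j/b}$. There are local operators $R,R'$ with
$$\mathcal TK=S+R\,\partial_x,\qquad\mathcal TKF^{-1}=S\gamma^{-1}+R'\partial_x .$$
Lemma 2.7 gives $\mathcal C^{-1}=KF^{-1}\partial_x^{-1}K^{\mathrm T}$, and hence
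$$\mathcal T\mathcal C^{-1}\mathcal T^\dagger=S\gamma^{-1}\partial_x^{-1}S^{\mathrm T}+R'S^{\mathrm T}-(S\gamma^{-1}+R'\partial_x)R^\dagger .\tag{2.18}$$
This proves (2.11).

The columns of $S$ are linearly independent over $\mathbb C$ already at $\varepsilon=0$. Indeed, by (2.4) a linear relation would give a polynomial $\sum c_j\,pY_j'(p)$ in $1/p$, of degree at most $b-1$, with $n$ distinct zeros. Triangularity of $K$ then forces all $c_j=0$. So the length is $b-1$.

It remains to prove (2.12). Let $(\zeta,y)$ be a covector of $\mathcal N$ along $\mathcal M$, with entries in $\mathcal A$, whose $\mathcal Q_1$-image is tangent to $\mathcal M$. Then $\mathcal Cy=\mathcal T^\dagger\zeta$. The vector $\chi=FK^{-1}y+R^\dagger\zeta$ satisfies
$$\partial_x\chi=S^{\mathrm T}\zeta,\qquad \mathcal Ty=(S\gamma^{-1}+R'\partial_x)(\chi-R^\dagger\zeta).$$
By (2.18), the image $\mathcal D\zeta+\mathcal Ty$ equals $\mathcal P_1\zeta$ in the sense of (2.6). It therefore suffices to apply $\mathcal Q_1$ and $\mathcal Q_2$ to the covectors (2.2).

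For the positive flows, the first map (2.13) sends $L^s$ to $[(L^s)_+,L]$. The second sends $L^{s-1}$ to the same operator, because $\sigma$ is then constant. These vectors are tangent to $\mathcal M$ by (2.16).

For the negative flows, take $Y=-(M^s)_-$ in (2.15). The operator $[\bar L,Y]=[\bar L,(M^s)_+]$ has only powers $\geq b$. So $\varepsilon\mathcal Q_1\omega_Y$ is tangent to $\mathcal M$ and has $\delta L=[(M^s)_-,L]$.

Finally, (2.7) gives, for every $X$,
$$-\langle(M^{s+1})_-,\,U_X\bar L-\bar LV_X\rangle=-\langle M^s,[L,X]_{>0}\rangle=-\langle X,[(M^s)_-,L]\rangle .$$
By skew-symmetry, $\varepsilon\mathcal P_2$ sends $\delta\bar H_s$ to $[(M^s)_-,L]$. $\square$

### 2.5. Relation to the RR2T of type $(b,a)$

The following transformation extends the one used for $b=1$ in [13, 18, 19].

**Proposition 2.8.** *A Miura-type transformation, combined with $x\mapsto-x$, identifies the RR2T of type $(a,b)$ with that of type $(b,a)$ and exchanges the times $t_s$ and $\bar t_s$. Consequently, the RR2T of type $(a,b)$ also has a bihamiltonian structure $(\widehat{\mathcal P}_1,\widehat{\mathcal P}_2)$ with lengths $a-1$ and $0$.*

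*Proof.* Introduce a formal gauge factor $\rho$ by $(1-\Lambda^b)\log\rho=\log\varphi_b$. Its ratios
$$\frac{\rho^{[k]}}{\rho}=\exp\Big(\frac{\Lambda^k-1}{1-\Lambda^b}\log\varphi_b\Big)$$
belong to $\mathcal A$. Choose the logarithm so that $\mu=\rho/\rho^{[-1]}$. With respect to $\widehat\Lambda=\Lambda^{-1}$, the operators
$$\widehat A=\rho^{-1}A_0^{-1}B\rho,\qquad\widehat B=\rho^{-1}A_0^{-1}A\rho$$
have the form (1.1) of type $(b,a)$. Repeating the construction with $\hat\rho=\rho^{-1}$ returns $(A,B)$, so the transformation is invertible. Moreover $\widehat L=\rho^{-1}M\rho$ and $\widehat M=\rho^{-1}L\rho$.

By Lemma 2.5, $\bar L$ obeys the same Lax equations as $L$. Their coefficients of $\Lambda^b$ show that we may take
$$\varepsilon\partial_{t_s}\log\rho=\operatorname{Res}L^s,\qquad\varepsilon\partial_{\bar t_s}\log\rho=-\operatorname{Res}M^s .$$
The generators $(L^s)_+$ and $(M^s)_-$ therefore become $\rho^{-1}(L^s)_{>0}\,\rho$ and $\rho^{-1}(M^s)_{\le0}\,\rho$. In terms of $\widehat\Lambda$, these are $(\widehat M^s)_-$ and $(\widehat L^s)_+$. The last assertion follows from Theorem 2.2 for type $(b,a)$. $\square$

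### 2.6. Central invariants

The nonlocal part of (2.5) vanishes when $u$ is constant in $x$. At such $u$ the operator $\varepsilon\mathcal P_k$ becomes a matrix $\pi_k(\varepsilon\partial_x)$. We call $\pi_k(\xi)=\xi g_k+O(\xi^2)$ its *symbol*, and $g_k$ its *leading metric*.

A Miura-type transformation replaces $\pi_k(\xi)$ by $J(\xi)\pi_k(\xi)J(-\xi)^{\mathrm T}$. It therefore preserves the roots $z_i(\xi)$ of $\det(\pi_2-z\pi_1)=0$. If the pencil is semisimple with canonical coordinates $z_i(0)$, the central invariants $c_i$ are defined by
$$z_i(\xi)=z_i(0)+3\,g_1^{ii}\,c_i\,\xi^2+O(\xi^4).\tag{2.19}$$
For local pencils this is equivalent to the definition in [8] that is used in [14, 18]; see [9]. The same roots were used for a class of nonlocal pencils in [15].

**Theorem 2.9.** *The pencil $(\mathcal P_1,\mathcal P_2)$ is semisimple, with canonical coordinates $\lambda^i$ and leading metrics*
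$$g_1^{ij}=p_i^2\lambda''(p_i)\,\delta^{ij},\qquad g_2^{ij}=\lambda^i\,g_1^{ij}.\tag{2.20}$$
*For generic $u$ and small $\xi\neq0$, the roots of its symbol are given by*
$$z_i(\xi)=\lambda\big(e^{\xi/2}p_i(\xi)\big)=\lambda\big(e^{-\xi/2}p_i(\xi)\big),\tag{2.21}$$
*where $p_i(\xi)$ is the unique solution near $p_i$ of the second equality. All central invariants equal $\frac1{24}$.*

*Proof.* Take $u$ constant, so that $L=\lambda(\Lambda)$, and apply the operators to $X=e^{\xi x/\varepsilon}X(\Lambda)$. The symbols are analytic near $\xi=0$, and the solution $Y$ of (2.10) is regular there by (2.17). From (2.8),
$$\delta\lambda(p)=\xi\big[(p\lambda'X)_{>0}-p\lambda'(X_+-Y)\big]+O(\xi^2),$$
where the truncation is taken at $p=\infty$. Thus $\delta\lambda^i=\xi\,(p\lambda'X)_{>0}(p_i)+O(\xi^2)$.

At $\xi=0$, the value of the covector $X$ on $\partial_i$ is the constant term of $X\partial_i\lambda$ at infinity. By (2.3) it equals $(p\lambda'X)_{>0}(p_i)/(p_i^2\lambda''(p_i))$. Comparing the two expressions gives $g_1$.

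By (2.7)–(2.9), the operator $\varepsilon(\mathcal P_2-z\mathcal P_1)$ sends $X$ to
$$\delta L=U(L-z)-(L-z)V,\qquad U=U_X-z(X_+-Y),\quad V=V_X-z(X_+-Y).$$
After removing the factor $e^{\xi x/\varepsilon}$, this becomes an identity of rational functions,
$$\frac{\delta A(p)-\lambda(p)\,\delta B(p)}{B(e^\xi p)}=U(p)\big(\lambda(p)-z\big)-\big(\lambda(e^\xi p)-z\big)V(p),\tag{2.22}$$
in which $U(p)$ and $V(p)$ are Laurent polynomials. At $p=p_i$ and $z=\lambda^i$ the right-hand side is $O(\xi^2)$. This gives $g_2$.

Now suppose that $p\ne0$ and $\lambda(p)=\lambda(e^\xi p)=z$. By (2.22), the image of $\pi_2(\xi)-z\pi_1(\xi)$ lies in the hyperplane $\delta A(p)=z\,\delta B(p)$. So $z$ is a root of the determinant.

To find such $p$, put $\ell(y)=\lambda(p_ie^y)$. The function $\xi^{-1}\big(\ell(y+\frac\xi2)-\ell(y-\frac\xi2)\big)$ is even in $\xi$ and reduces to $\ell'(y)$ at $\xi=0$. Since $\ell''(0)=g_1^{ii}\ne0$, it has a unique small zero $y(\xi)=O(\xi^2)$. We obtain $n$ distinct roots (2.21), and hence all roots. They are even in $\xi$, and
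$$z_i(\xi)=\ell\big(y(\xi)+\tfrac\xi2\big)=\lambda^i+\tfrac18\,g_1^{ii}\,\xi^2+O(\xi^4).$$
Comparison with (2.19) gives $c_i=\frac1{24}$. $\square$

## 3. From curvature to the least number of nonlocal terms

Call a weakly nonlocal Hamiltonian operator *admissible* if it satisfies two conditions:

- its limit at $\varepsilon=0$ is a Hamiltonian structure of the dispersionless flow $t_{1/a}$;
- its leading metric $g$ is generically nondegenerate and rational in $u$.

All other coefficients need only be holomorphic on some open subset of $\mathcal M$.

**Theorem 3.1.** *If the leading metric of an admissible operator is not a constant multiple of $g_2$, then its length is at least $\min(a,b)-1$. Consequently, among bihamiltonian structures of the RR2T formed by two admissible operators with non-proportional metrics, the least total length is exactly $\min(a,b)-1$.*

We first express the curvature of $g$ by residues, and then study it as zeros and poles of $\lambda$ collide.

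### 3.1. The curvature of an admissible metric

We recall the results of Ferapontov [10]; see also [16, 17], and [4] for the equivalence with the formalism of [6]. Consider a Hamiltonian operator (2.5) at $\varepsilon=0$, with nondegenerate metric $g$, minimal $r$, and $S_\alpha=w_\alpha(u)u_x$. Suppose that a diagonal system with distinct speeds $p_i$ is Hamiltonian for it. Then $g$ and all $w_\alpha$ are diagonal, and for $i\neq j$
$$\partial_i\log\sqrt{g_{jj}}=\frac{\partial_ip_j}{p_i-p_j},\qquad \mathsf K_{ij}=\sum_{\alpha,\beta=1}^r c_{\alpha\beta}\,w_\alpha^iw_\beta^j .\tag{3.1}$$
Here $\mathsf K_{ij}$ is the sectional curvature of the $(i,j)$ coordinate plane, and the $w_\alpha^i$ are the diagonal entries of $w_\alpha$. In particular,
$$\operatorname{rank}(\mathsf K_{ij})_{i\in I,\,j\in J}\le r\qquad\text{whenever }I\cap J=\emptyset .\tag{3.2}$$

**Lemma 3.2.** *The leading metric of an admissible operator has the form $g^{ii}=f(\lambda^i)\,g_1^{ii}$ with a single rational function $f$.*

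*Proof.* Both $g$ and $g_1$ satisfy the first equation in (3.1). Hence $g^{ii}/g_1^{ii}$ depends only on $\lambda^i$. This ratio is the value at $(u,p_i)$ of the rational function
$$\frac{g(d_u\lambda(p),d_u\lambda(p))}{p^2\lambda''(p)}$$
on the variety $Z=\{(u,p):p\ne0,\ \lambda'(p)=0\}$.

Put $z=\lambda(p)$. The equations $A'(p)=zB'(p)$ and $A(p)=zB(p)$ can be solved linearly for $B_1$ and $A_0$. So $Z$ is irreducible, and $p$, $z$ and the other $n-2$ fields are birational coordinates on it. A rational function of these coordinates that depends only on $z$ on an open set belongs to $\mathbb C(z)$. $\square$

For a function $\nu(p)$ define
$$G_\nu(p,q)=\partial_p\partial_q\frac{\nu(p)-\nu(q)}{p-q}=\frac{\nu'(p)+\nu'(q)}{(p-q)^2}-2\,\frac{\nu(p)-\nu(q)}{(p-q)^3}.$$
Wherever $\nu$ is holomorphic, this kernel is regular, including on $p=q$. It is the sum of the residues of $\nu(z)\,dz/((z-p)^2(z-q)^2)$ at $p$ and $q$.

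Curvature formulae of the following kind appear in [3, 12]. We include a proof in our setting.

**Lemma 3.3.** *For the metric of Lemma 3.2, $\mathsf K_{ij}=-p_ip_j\,G(p_i,p_j)$, where*
$$G(p_i,p_j)=\sum_{k=1}^n\operatorname*{Res}_{z=p_k}\frac{f(\lambda(z))\,dz}{\lambda'(z)(z-p_i)^2(z-p_j)^2}.\tag{3.3}$$

*Proof.* Put $\kappa_j=1/\lambda''(p_j)$. Suppose that a variation satisfies $\delta\lambda+\nu\lambda'=\Phi(\lambda)$ near $p_j$, with $\nu$ and $\Phi$ holomorphic. Differentiating once and twice at $p_j$ gives
$$\delta p_j=\nu(p_j),\qquad\delta\log\kappa_j=2\nu'(p_j)-\Phi'(\lambda^j).\tag{3.4}$$
By (2.3), this applies to $\delta=\partial_k$ for $k\ne j$, with $\Phi=0$ and
$$\nu_k(p)=-\frac{\kappa_k\,p}{p_k(p-p_k)}.$$
The Lamé coefficients of $g_1$ are $\psi_j=\sqrt{\kappa_j}/p_j$. From (3.4) we obtain, for distinct $i,j,k$,
$$\beta_{ij}:=\frac{\partial_i\psi_j}{\psi_i}=\frac{\sqrt{\kappa_i}\sqrt{\kappa_j}}{(p_i-p_j)^2},\qquad \partial_k\beta_{ij}=\sqrt{\kappa_i}\sqrt{\kappa_j}\,G_{\nu_k}(p_i,p_j)=\beta_{ik}\beta_{kj}.$$
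The metric $g$ has Lamé coefficients $\psi_j/\sqrt{f(\lambda^j)}$. With $D_f=\sum_kf(\lambda^k)\partial_k$, the usual curvature formula for a diagonal metric therefore reads
$$-\psi_i\psi_j\,\mathsf K_{ij}=D_f\beta_{ij}+\tfrac12\big(f'(\lambda^i)+f'(\lambda^j)\big)\beta_{ij}.\tag{3.5}$$

The function $\nu=f(\lambda)/\lambda'+\sum_kf(\lambda^k)\nu_k$ is regular at every $p_k$, and $D_f\lambda+\nu\lambda'=f(\lambda)$. By (3.4), the right-hand side of (3.5) equals $\sqrt{\kappa_i}\sqrt{\kappa_j}\,G_\nu(p_i,p_j)$.

Write $G_\nu(p_i,p_j)$ as a sum of residues over all the points $p_k$. Each term $\nu_k$ contributes zero, by the residue theorem on the sphere. What remains is (3.3). $\square$

### 3.2. Colliding zeros and poles

Put $m=\min(a,b)$. Let $\lambda_0=p^bA^0(p)/B^0(p)$, where $A^0$ and $B^0$ are generic monic polynomials of degrees $a-m$ and $b-m$. As in Sect. 2.1, $\lambda_0$ has $n-2m$ simple critical points in $\mathbb C^*$. Their critical values are nonzero. After replacing $\lambda_0(p)$ by $c^a\lambda_0(p/c)$, we may assume that they are not poles of $f$.

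Let $\nu_0$ be $f(\lambda_0)/\lambda_0'$ minus its principal parts at these critical points. For generic $q_1,\dots,q_m$ and small $h>0$, the function
$$\lambda_h(p)=\lambda_0(p)\prod_{k=1}^m\Big(1+\frac{h^2d_k}{p-q_k}\Big),\qquad d_k=\frac{\lambda_0'(q_k)}{\lambda_0(q_k)},$$
defines a point of $\mathcal M$.

At $p=q_k+h\tau$ we have $\lambda_h'/\lambda_h=d_k(1-\tau^{-2})+O(h)$. So $\lambda_h$ has $2m$ simple critical points $p_k^\pm=q_k\pm h+O(h^2)$. Its other $n-2m$ critical points in $\mathbb C^*$ tend to those of $\lambda_0$.

**Lemma 3.4.** *For $\lambda=\lambda_h$ and $1\le k,l\le m$,*
$$\lim_{h\to0}G(p_k^+,p_l^-)=G_{\nu_0}(q_k,q_l)+\delta_{kl}\,\Delta(q_k),\qquad\Delta=\tfrac16f'''(\lambda_0)\,(\lambda_0')^2 .\tag{3.6}$$

*Proof.* Fix a small $r_0$ and a large $R_0$. For small $h$, the function $\lambda_h$ maps the annulus $R_0h^2\le|z-q_j|\le r_0$ into a disc about $\lambda_0(q_j)$ on which $f$ is holomorphic. The only possible poles of the integrand of (3.3) in this annulus are therefore $p_j^\pm$.

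Thus (3.3) is $\frac1{2\pi i}$ times the difference of two integrals. The first is over fixed circles around the $q_j$ and the nonzero critical points of $\lambda_0$. The second is over the inner circles $|z-q_j|=R_0h^2$.

On the fixed circles the integrand converges uniformly. The principal parts removed in the definition of $\nu_0$ contribute zero, by the residue theorem. So the first integral contributes $G_{\nu_0}(q_k,q_l)$ in the limit.

On the $j$-th inner circle put $z=q_j+h^2\tau$, $\alpha=\lambda_0(q_j)$ and $\alpha'=\lambda_0'(q_j)$. Then $\lambda_h=\alpha+\alpha'/\tau+O(h^2)$, and
$$\frac{f(\lambda_h)\,dz}{\lambda_h'}=-h^4\Big(\frac{\tau^2}{\alpha'}\,f\Big(\alpha+\frac{\alpha'}\tau\Big)+O(h^2)\Big)d\tau .$$
The factor $(z-p_k^+)^{-2}(z-p_l^-)^{-2}$ equals $h^{-4}(1+O(h))$ if $j=k=l$, and is $O(h^{-2})$ otherwise. The coefficient of $\tau^{-1}$ in $\tau^2f(\alpha+\alpha'/\tau)/\alpha'$ is $\Delta(q_j)$. Subtracting the inner integrals gives the second term of (3.6). $\square$

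*Proof of Theorem 3.1.* Suppose that an admissible operator has length at most $m-2$, so that $a,b\geq2$. Its dispersionless limit has length $r\le m-2$.

The conditions (3.2), taken for all $I$ and $J$, are analytic and invariant under relabelling of the critical points. By Lemmas 3.2 and 3.3 they continue to every point of $\mathcal M$ with $n$ simple critical points at whose critical values $f$ is finite. Apply them to $\lambda_h$, with the disjoint sets $\{p_k^+\}$ and $\{p_l^-\}$. By Lemma 3.4, the symmetric $m\times m$ matrix
$$\Gamma_{kl}=G_{\nu_0}(q_k,q_l)+\delta_{kl}\Delta(q_k)$$
has rank $r'\le m-2$ over the field $\mathbb C(q_1,\dots,q_m)$.

A symmetric matrix of rank $r'$ has an invertible principal block of size $r'$. After relabelling, this is the upper left block $N$, and its Schur complement vanishes. Put $\theta(p)=(G_{\nu_0}(q_k,p))_{k\le r'}$. Since $r'+2\le m$, the Schur complement has both an off-diagonal entry and a diagonal entry. They give the identities
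$$G_{\nu_0}(p,q)=\theta(p)^{\mathrm T}N^{-1}\theta(q),\qquad G_{\nu_0}(p,p)+\Delta(p)=\theta(p)^{\mathrm T}N^{-1}\theta(p).\tag{3.7}$$
If $r'=0$, both right-hand sides are read as zero. Setting $q=p$ in the first identity shows that $\Delta=0$. Hence $f(z)=f_0+f_1z+f_2z^2$.

For such $f$, the function $f(\lambda_0)/\lambda_0'$ is regular at the simple poles of $\lambda_0$. So $\nu_0=\sum_{k=1-b}^{a+1}e_kp^k$ is a Laurent polynomial. Here $e_{a+1}=f_2/a$, and $e_{1-b}$ is a nonzero multiple of $f_0$. Direct expansion gives
$$G_{\nu_0}(p,q)=\sum_{i,j=1}^{a-1}ij\,e_{i+j+1}\,p^{i-1}q^{j-1}-\sum_{i,j=1}^{b-1}ij\,e_{1-i-j}\,p^{-i-1}q^{-j-1}.$$
Both coefficient matrices vanish below the antidiagonal. The kernel therefore has rank at least $a-1$ if $f_2\neq0$, and at least $b-1$ if $f_0\ne0$. By (3.7) its rank is at most $m-2$. So $f_0=f_2=0$ and $g=f_1g_2$. This proves the lower bound.

It remains to check that the two pairs of Sect. 2 are admissible. Their Hamiltonian representations survive at $\varepsilon=0$, because the columns in the nonlocal parts remain independent. In Proposition 2.8 the dispersionless transformation is $\widehat\lambda(\hat p)=1/\lambda(\mu/\hat p)$. By (2.20), the leading metrics of $\mathcal P_1,\mathcal P_2,\widehat{\mathcal P}_1,\widehat{\mathcal P}_2$ therefore correspond to $f=1,z,z^2,z$, respectively.

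By (2.3), each tensor $\sum_if(\lambda^i)g_1^{ii}\,\partial_i\otimes\partial_i$ is rational in $u,p_1,\dots,p_n$ and symmetric in the $p_i$. It is thus rational in $u$. The two pairs have total lengths $b-1$ and $a-1$, so one of them attains the bound. $\square$

**Remark 3.5.** The family in [1] also allows an extra power of $\Lambda$ in the Lax operator, which changes the orders of $\lambda$ at $0$ and $\infty$. Takasaki's generalized Ablowitz–Ladik operator [20] is of this kind, with both orders equal to one. Theorem 3.1 concerns only the operators (1.1), so it does not conflict with the local dispersionless structures of such shifted operators. For the related theory of nonlocal brackets on difference operators, see [5].

## 4. Conclusions

Every RR2T is bihamiltonian at the full-dispersive level, with an explicit weakly nonlocal pencil whose central invariants are $\frac1{24}$. Within the admissible class, the least number of nonlocal terms is $\min(a,b)-1$. The types treated in [13, 14, 18, 19] are those for which this number is zero.

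Two questions are not settled here. First, the lower bound uses the rationality of the leading metric, and we have not proved it for metrics that are only locally holomorphic. Second, the leading metrics suggest that $\widehat{\mathcal P}_2=\mathcal P_2$ and that $\mathcal P_1,\mathcal P_2,\widehat{\mathcal P}_1$ are mutually compatible. A proof would extend the tri-Hamiltonian structure of the Ablowitz–Ladik hierarchy to all types.
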